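\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{The domain of existence of AdS$_5$ magnetized solutions\\
in minimal gauged supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence of the magnetized, spinning solitons and black holes
with two equal angular momenta in five-dimensional minimal gauged
supergravity, with no smallness assumption. A smooth soliton exists for every
value of the magnetic flux at infinity and every squashing of the boundary
sphere. For arbitrary flux, squashing, electric charge and angular momentum,
a non-extremal black hole exists if and only if its horizon area exceeds a
bound which depends on the two Page charges alone. We also show that these
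solitons have no radial excitations, for any Chern-Simons coupling. The
solutions are found by minimizing a quasilocal mass at finite radius and then
removing the cutoff.
\end{abstract}

\section{Introduction and motivation}

In the AdS/CFT correspondence, the metric and the gauge potential at the
conformal boundary are sources which can be chosen freely in the dual theory.
It is therefore a basic question which sources admit a regular bulk solution.
Five-dimensional minimal gauged supergravity is a simple setting in which to
ask it, especially when the two angular momenta are equal and the field
equations become ordinary differential equations.

For a round boundary sphere without magnetic field, the black holes (BHs) are
known in closed form \cite{CLP}. Bl\'azquez-Salcedo, Kunz, Navarro-L\'erida
and Radu \cite{BKNR} found numerically that they can be magnetized, by letting
the magnetic potential tend to a constant $c_m\neq0$, and that there are
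smooth solitons in this case. They saw no sign of an upper bound on $|c_m|$,
although such a bound is found numerically for Einstein-Maxwell solitons
\cite{EM}. They also conjectured that excited solutions, with nodes in the
magnetic potential, appear at large Chern-Simons (CS) coupling $\lambda$. The
domain of existence of the BHs was left open, both there and in their later
work \cite{frozen,squashed}, which adds a squashing $v$ of the boundary sphere.
Supersymmetric squashed solitons were found in \cite{CM}, and static vacuum
solutions with $v\neq1$ were constructed numerically in \cite{MNT,CSWMK}.

The existence theorems known to us which cover magnetized solutions are those
of Chru\'sciel, Delay and Klinger \cite{CDK3,CDK4}. They require no spatial
symmetry. However, they rest on the implicit function theorem, and apply to
small gauge fields and slow rotation near a non-degenerate static vacuum metric.

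\medskip

This paper solves the existence problem for equal angular momenta in the
whole parameter space of solitons and non-extremal BHs. Theorem \ref{T1}
gives a soliton for every $(c_m,v)$ when $\lambda^2>1/28$, which includes the
supergravity value $\lambda=1$. It also disproves the conjecture on nodes in
the case of solitons. Theorem \ref{T2} gives a necessary and sufficient
condition for the existence of a BH with prescribed $c_m$, $v$, charge, angular
momentum and horizon area. No numerical input is used.

\section{The model}

\subsection{The action and equations}

We use the conventions of \cite{BKNR} and set the AdS length to one. Up to
boundary terms, the action is
\begin{equation}
I=\frac1{16\pi}\int d^5x\sqrt{-g}\Big(R+12-F_{\mu\nu}F^{\mu\nu}
+\frac{2\lambda}{3\sqrt3}\varepsilon^{\mu\nu\alpha\beta\gamma}
A_\mu F_{\nu\alpha}F_{\beta\gamma}\Big).
\end{equation}
We take the $SU(2)\times U(1)$ invariant Ansatz of \cite{BKNR,squashed}. As in
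\cite{BCS}, the radial coordinate is chosen such that the three-spheres have
volume $2\pi^2r^3$:
\begin{equation}\label{ansatz}
\begin{split}
ds^2&=-S^2f\,dt^2+\frac{dr^2}{f}+\frac{r^3}{4b}(\sigma_1^2+\sigma_2^2)
+b^2\big(\tfrac12\sigma_3-W dt\big)^2,\\
A&=a_0\,dt+\tfrac12a_\varphi\sigma_3 .
\end{split}
\end{equation}
Here $\sigma_i$ are the left invariant one-forms on $S^3$, and all functions
depend on $r$ only. It is convenient to define
\[
b=rx=re^{\xi},\quad a_\varphi=\tfrac{\sqrt3}2\chi,\quad z=(\xi,\chi),\quad
H=r^2f,\quad \kappa=\frac r2\Big(\xi'^2+\frac{\chi'^2}{b^2}\Big).
\]
Up to a constant factor and a total derivative, the reduced Lagrangian is
\begin{equation}
\begin{split}
\mathcal L={}&-3S(H'+\kappa H)
+S\Big(12r^3+8b-\frac{2b^4+6\chi^2b^2}{r^3}\Big)\\
&+\frac{r^3b^2W'^2}{2S}+\frac{2r^3}{S}(a_0'+Wa_\varphi')^2
-\frac{16\lambda}{\sqrt3}a_\varphi^2a_0' .
\end{split}
\end{equation}
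The equations for $a_0$ and $W$ give the two first integrals of \cite{BKNR},
\begin{equation}\label{first}
\begin{aligned}
r^3(a_0'+Wa_\varphi')&=\sqrt3\,S\cQ, &\qquad \cQ&=q+\lambda\chi^2,\\
r^3b^2W'&=2S\cJ, & \cJ&=p+3q\chi+\lambda\chi^3,
\end{aligned}
\end{equation}
with constants $q$ and $p$. The other equations then read
\begin{gather}
S'=\kappa S,\qquad H'+\kappa H=U,\label{EH}\\
(SHr\xi')'=-S\Big(\frac{Hr\chi'^2}{b^2}+U_\xi\Big),\qquad
\Big(\frac{SHr\chi'}{b^2}\Big)'=-SU_\chi,\label{Ez}
\end{gather}
where subscripts denote partial derivatives of
\begin{equation}\label{U}
U(r,z)=4r^3+\frac83b-\frac{2V}{3r^3},\qquad
V=b^4+3\chi^2b^2+3\cQ^2+\frac{\cJ^2}{b^2}.
\end{equation}
The one Einstein equation lost by fixing $r$ follows from these by the Bianchi
identity. Since $V\ge b^4$, we have $U\le4r^3+2r$. We shall also need
\begin{equation}\label{dU}
\begin{split}
U_\xi&=\frac{8b}3\Big(1-x^3-\frac{3\chi^2x}{2r^2}+\frac{\cJ^2}{2x^3r^6}\Big),\\
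U_\chi&=-\frac4{r^3}\Big(\chi b^2+2\lambda\chi\cQ+\frac{\cQ\cJ}{b^2}\Big).
\end{split}
\end{equation}

\subsection{The asymptotics}

As $r\to\infty$ we require $S\to1$, $f/r^2\to1$, $W\to0$, $a_0\to0$ and
\begin{equation}
z\to z_\infty=(\xi_\infty,\chi_\infty)
=\Big(\frac23\log v,\ \frac{2c_m}{\sqrt3}\Big).
\end{equation}
The boundary metric is then
$-dt^2+\frac14v^{-2/3}(\sigma_1^2+\sigma_2^2+v^2\sigma_3^2)$, and the boundary
gauge potential is $\frac12c_m\sigma_3$. The case studied in \cite{BKNR} is
$v=1$.

By a \emph{soliton} we mean a solution with these asymptotics which is smooth
on $\mathbb R\times\mathbb R^4$, the spheres shrinking to a point at $r=0$. A
\emph{non-extremal BH} has instead a smooth horizon of nonzero temperature at
$r=r_H>0$, with area $A_H=2\pi^2r_H^3$. In both cases the lapse $N=S\sqrt f$ is
positive in the exterior. Thus $t$ is a time function there, and no closed
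causal curves occur.

The use of $r$ as a coordinate is not a restriction. In terms of the proper
radial distance $\rho$, two of the Einstein equations are
\begin{equation}\label{proper}
\frac d{d\rho}\Big(\frac{r_\rho}N\Big)
=-\frac r{2N}\Big(\xi_\rho^2+\frac{\chi_\rho^2}{b^2}\Big),\qquad
\frac d{d\rho}(Nr^2r_\rho)=NU,
\end{equation}
and these hold whether or not $r_\rho$ vanishes. Since $r_\rho/N\to1$ at
infinity, the first one gives $r_\rho\ge N$ throughout the exterior. At a
non-extremal horizon, $\rho=0$, the lapse has a simple zero and $r_\rho=0$.
Hence $r_{\rho\rho}>0$ there, and the second equation gives
\begin{equation}\label{necessary}
U(r_H,z(r_H))=2r_H^2\,r_{\rho\rho}\big|_{\rho=0}>0 .
\end{equation}

\subsection{Physical parameters}

The Page charge of \cite{BKNR} is $Q^{(P)}=\frac{\sqrt3\pi}2q$, and $p$ is its
analogue for the angular momentum. We refer to $(q,p)$ as the Page charges. The
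electric charge and the angular momentum measured at infinity are
\begin{equation}\label{QJ}
Q=\frac{\sqrt3\pi}2\cQ(\chi_\infty),\qquad J=-\frac\pi8\cJ(\chi_\infty).
\end{equation}
For given $c_m$, prescribing $(Q,J)$ is equivalent to prescribing $(q,p)$.
The Hawking temperature is $T_H=SU/(4\pi r^2)$, evaluated at the horizon.

A special role is played by the points where $U=U_\xi=U_\chi=0$, which we call
\emph{critical zeros} of $U$. These are the attractor equations for an extremal
horizon of radius $r$. Our construction works under the condition
\begin{equation}\label{A}
U\ \text{has no critical zero with}\ r\ge r_H .
\end{equation}
For $q=p=0$ it holds for all $r_H>0$. Indeed, (\ref{dU}) shows that a critical
point then has $\chi=0$ and $x=1$, where $U=4r^3+2r$.

\section{The solutions}

\subsection{The problem with a cutoff}

For a given profile $z(r)$, the second equation in (\ref{EH}) is the
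Hamiltonian constraint, and $r^4+r^2-H$ is proportional to a quasilocal mass.
We shall minimize this mass at a large radius $R$. The reduced mass functional
is familiar from spherically symmetric gravitating systems \cite{HS}. The main
difficulty is to prevent $H$ from vanishing along a minimizing sequence.

Fix $\lambda,q,p,z_\infty$ and $r_H>0$, and assume (\ref{A}). By (\ref{dU}) we
can choose $\chi_+>|\chi_\infty|$, and then $\xi_-<\xi_\infty$, such that for
all $r\ge r_H$
\begin{equation}\label{inward}
\chi U_\chi<0\ \text{ if }|\chi|\ge\chi_+,\qquad
U_\xi>0\ \text{ if }\xi\le\xi_-,\ |\chi|\le\chi_++1 .
\end{equation}
Let $\cB=\{\xi\ge\xi_--1,\ |\chi|\le\chi_++1\}$. A \emph{path} is an absolutely
continuous map $z:[r_H,\bar r]\to\cB$ with square integrable derivative. Each
path determines $H$ through
\begin{equation}\label{H}
H'+\kappa H=U,\qquad H(r_H)=\epsilon,\qquad 0<\epsilon\le1,
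\end{equation}
and $H\le r^4+r^2+\epsilon-r_H^2$. Below, $C$ and $\delta$ denote positive
constants whose values may change from line to line.

\begin{lemma}\label{L1}
For each $r_1>r_H$ there is $\delta\in(0,1)$, independent of $\epsilon$, with the
following property. If $r_H<\bar r\le r_1$, $\bar z\in\cB$ and
$U(\bar r,\bar z)\ge0$, then some path ending at $(\bar r,\bar z)$ has
$H\ge\delta\epsilon$ throughout, and $H(\bar r)\ge\delta(\bar r-r_H)^{3/2}$.
\end{lemma}

\begin{proof}
The set $\Sigma=\{r_H\le r\le r_1,\ z\in\cB,\ U\ge0\}$ is compact. By
(\ref{A}) there are $u_0,g>0$ such that $\nabla U=(U_\xi,U_\chi)$ satisfies
$|\nabla U|\ge g$ on $\Sigma\cap\{U\le u_0\}$. Put $s=\bar r-r_H$ and solve
\[
z'=-Ms^{-1/2}\nabla U
\]
towards smaller $r$, starting from $(\bar r,\bar z)$. By (\ref{inward}) the
solution cannot leave $\cB$. For a large enough $M$, independent of
$(\bar r,\bar z)$, we have on $\Sigma\cap\{U\le u_0\}$
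\[
-\frac{dU}{dr}=Ms^{-1/2}|\nabla U|^2-U_r\ge s^{-1/2}.
\]
Thus the solution stays in $\Sigma$ down to $r_H$, with
$U\ge\min\{u_0,s^{-1/2}(\bar r-r)\}$. Also $\kappa\le C/s$, so that
$\int\kappa\le C$. Then (\ref{H}) gives
$H(r)\ge e^{-C}(\epsilon+\int_{r_H}^rU)$, and both bounds follow.
\end{proof}

\begin{lemma}\label{L2}
Let $R>r_H$ and $U(R,z_\infty)>0$. Among the paths ending at $(R,z_\infty)$ there
is one which maximizes $H(R)$. It is a smooth solution of (\ref{EH}),
(\ref{Ez}) with
\[
H>0,\qquad z'(r_H)=0,\qquad \xi\ge\xi_-,\qquad|\chi|\le\chi_+ .
\]
For each $r\le R$, it also maximizes $H(r)$ among the paths ending at $(r,z(r))$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L1} with $r_1=R$. It shows that we need only consider paths with
$H(R)\ge\delta\epsilon$. Suppose that such a path has $H<\delta\epsilon$
somewhere, and let $\bar r$ be the supremum of these radii. Then
$H(\bar r)=\delta\epsilon$. Moreover $U\ge0$ at $\bar r$: this is assumed if
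$\bar r=R$, and otherwise $U<0$ would make $H$ decrease just after $\bar r$.
Replace the segment over $[r_H,\bar r]$ by the path of Lemma \ref{L1}. This does
not decrease $H$ on $[\bar r,R]$. Hence there is a maximizing sequence $z_n$ with
$H_n\ge\delta\epsilon$ everywhere.

Integrating (\ref{H}) now bounds $\int\kappa_n$. This bounds first $\xi_n'$ and
then $\chi_n'$ in $L^2$. Along a subsequence, $z_n\to z$ uniformly and $z_n'\to z'$
weakly. The $H_n$ are bounded and $H_n'\le C$, so by Helly's theorem we may
assume that they converge pointwise. If $S,H,\kappa,U$ belong to the limit
path, then
\begin{equation}\label{compare}
S(r)\big(H_n(r)-H(r)\big)=\int_{r_H}^rS\big[U_n-U+(\kappa-\kappa_n)H_n\big].
\end{equation}
The expression $SH_n\kappa_n$ is a sum of squares of the components of $z_n'$, with
bounded positive weights which converge pointwise. By weak lower semicontinuity,
the upper limit of the right-hand side is at most zero. So $z$ is a maximizer,
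and $H\ge\delta\epsilon$.

Now truncate $\chi$ to $[-\chi_+,\chi_+]$, and then replace $\xi$ by
$\max\{\xi,\xi_-\}$. Neither step increases $\kappa$. By (\ref{inward}), each step
increases $U$ wherever it changes the path. Since $H>0$, the identity
(\ref{compare}), with the roles of $z_n$ and $z$ taken by the original and the
truncated path, shows that any change would increase $H(R)$. Thus the maximizer
obeys the stated bounds and lies in the interior of $\cB$.

Under a variation of the path, $S(R)H(R)$ with $S(R)$ held fixed changes by the
integral of $S$ times the variation of $U-H\kappa$ at fixed $H$. Its vanishing is
the weak form of (\ref{Ez}), with the natural boundary condition $z'(r_H)=0$.
Smoothness follows since $SH>0$. The last claim holds because $H(R)$ is a strictly
increasing function of $H(r)$ when the path on $[r,R]$ is fixed.
\end{proof}

Since $S$ is nondecreasing and $z'(r_H)=0$, the equations (\ref{Ez}) imply that a
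maximizer obeys
\begin{equation}\label{mom}
\frac{Hr|\chi'|}{b^2}\le\int_{r_H}^r|U_\chi|,\qquad
Hr|\xi'|\le\int_{r_H}^r\Big(\frac{Hr\chi'^2}{b^2}+|U_\xi|\Big).
\end{equation}
To bound $\xi$ from above, choose $\xi_1\ge\xi_\infty$ such that
$U_\xi+\chi U_\chi<0$ for $\xi>\xi_1$, $|\chi|\le\chi_+$ and $r\ge r_H$. This is
possible by (\ref{dU}), the dominant term being $-\frac83rx^4$.

\begin{lemma}\label{L3}
A maximizer satisfies $x^2\le e^{2\xi_1}+\chi_+^2/r_H^2$. If $\chi^2$ is
nondecreasing, then $x^2\le e^{2\xi_1}+\chi_+^2/r^2$.
\end{lemma}

\begin{proof}
By (\ref{Ez}), the function $\Pi=SHr(\xi'+\chi\chi'/b^2)$ obeys
$\Pi'=-S(U_\xi+\chi U_\chi)$. It has the same sign as $(x^2)'+(\chi^2)'/r^2$.
Suppose that $\xi(r)>\xi_1$, and let $\alpha\le r<\beta$ be the ends of the maximal
interval around $r$ on which this holds. There $\Pi$ increases, and
$\xi(\beta)=\xi_1$.

If $\Pi(r)\ge0$, integration from $r$ to $\beta$ gives
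$x(r)^2\le e^{2\xi_1}+\int_r^\beta(\chi^2)'/r^2$. If $\Pi(r)<0$, then $\alpha>r_H$
because $\Pi(r_H)=0$. Hence $\xi(\alpha)=\xi_1$, and
$x(r)^2\le e^{2\xi_1}-\int_\alpha^r(\chi^2)'/r^2$. Integration by parts bounds
these two integrals in modulus by $\chi_+^2/r^2$ and $\chi_+^2/\alpha^2$,
respectively. The second integral is nonnegative if $\chi^2$ is nondecreasing.
\end{proof}

The next lemma ensures that the boundary data survive the limit $R\to\infty$.

\begin{lemma}\label{L4}
Consider a sequence of maximizers with $R\to\infty$, in which $\epsilon$ and $r_H$
may vary. Suppose that there are a compact set $K\subset\cB$ and a radius $r_1\ge2$
such that, uniformly along the sequence:
\begin{itemize}
\item[(a)] $z(r)\in K$ for $r\ge r_1$, and $U\ge3r^3$ on $[r_1,\infty)\times K$;
\item[(b)] each point of $\{r_1\}\times K$ is the end of a path with
$H(r_1)\ge\delta$;
\item[(c)] the right-hand sides of (\ref{mom}) are bounded at $r=r_1$.
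\end{itemize}
Then a subsequence converges on $[r_1,\infty)$ to a solution with the asymptotics
of Section 2.2.
\end{lemma}

\begin{proof}
For $r\ge r_1$, compare the maximizer with the path which reaches $(r_1,z(r))$ as
in (b) and then stays constant. This gives
$H(r)\ge\delta+\frac34(r^4-r_1^4)$, so $H$ is comparable to $r^4$. On $K$ we have
$U_\chi=O(1/r)$ and $U_\xi=O(r)$. Hence (\ref{mom}) yields, uniformly,
\[
|\chi'|\le Cr^{-3}\log r,\qquad|\xi'|\le Cr^{-3},\qquad
|z(r)-z_\infty|\le Cr^{-2}\log r .
\]
By the Arzel\`a-Ascoli theorem and the equations, a subsequence of $(z,H)$
converges locally, with all derivatives, to a solution with the same bounds. As
$\kappa=O(r^{-5})$, we may take $S=\exp(-\int_r^\infty\kappa)$. Then (\ref{EH})
gives $H=r^4+O(r^2)$. Finally, $W$ and $a_0$ are found by integrating
(\ref{first}) from infinity.
\end{proof}

Substituting these estimates back into (\ref{first})--(\ref{Ez}) and integrating
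gives, with $x_\infty=v^{2/3}$,
\begin{equation}\label{far}
\begin{gathered}
\xi=\xi_\infty-\frac{2(x_\infty^4-x_\infty)}{3r^2}
+\frac{\xi_4+\tilde\xi\log r}{r^4}+\dots,\\
\chi=\chi_\infty+\frac{\mu-2x_\infty^4\chi_\infty\log r}{r^2}+\dots,\\
H=r^4+\tfrac13(4x_\infty-x_\infty^4)r^2+\tilde H\log r-m+\dots,\qquad
S=1+O(r^{-4}),\\
W=-\frac{\cJ(\chi_\infty)}{2x_\infty^2r^4}+\dots,\qquad
a_0=-\frac{\sqrt3\,\cQ(\chi_\infty)}{2r^2}+\dots,
\end{gathered}
\end{equation}
for some constants $\xi_4,\tilde\xi,\mu,\tilde H,m$. The omitted terms carry a
further factor $r^{-2}$, up to logarithms. This is the far field behaviour assumed
in \cite{BKNR,squashed}, written in our radial coordinate, so the renormalized
mass is finite.

\subsection{Solitons}

\begin{theorem}\label{T1}
(i) For any $\lambda$, the magnetic potential of a soliton either vanishes
identically or is strictly monotonic and has no zero at $r>0$.

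(ii) If $\lambda^2>1/28$, a soliton exists for every $c_m\in\mathbb R$ and every
$v>0$.
\end{theorem}

\begin{proof}
At a regular origin $\chi=O(r^2)$ and the left-hand sides of (\ref{first})
vanish. Thus $q=p=0$, as noted in \cite{BKNR}. In this case $\chi U_\chi<0$ for
$\chi\ne0$, and (\ref{Ez}) gives
\begin{equation}\label{mono}
\Big(\frac{SHr\chi\chi'}{b^2}\Big)'
=S\Big(\frac{Hr\chi'^2}{b^2}-\chi U_\chi\Big)\ge0 .
\end{equation}
The quantity being differentiated vanishes at $r=0$. If it vanishes again, then
$\chi=0$ on an interval, and hence everywhere by uniqueness for (\ref{Ez}).
Otherwise $\chi\chi'>0$ for all $r>0$. This proves (i).

For (ii), take $q=p=0$, $r_H<1$ and $\epsilon=r_H^2$. We shall let $r_H\to0$ and
$R\to\infty$. By the symmetry $\chi\to-\chi$ we may assume $c_m\ge0$. Then
(\ref{mono}) and $z'(r_H)=0$ show that, for a maximizer, $\chi$ is nonnegative and
nondecreasing. With $\eta=\chi/r$ we write
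\[
U=r\tilde U,\qquad \tilde U=4r^2+u,\qquad
u=\frac83x-\frac23\Big(x^4+3\eta^2x^2+3\lambda^2\eta^4
+\frac{\lambda^2\eta^6}{x^2}\Big).
\]

\emph{Step 1: bounds independent of $r_H$.}
The sign of $U_\xi$ is that of
\[
1-x^3-\frac32\eta^2x+\frac{\lambda^2\eta^6}{2x^3}.
\]
This is positive for all $\eta$ if $x^3<1/2$ and $x^6<\lambda^2/27$. Indeed, if
$\eta^2x\le1/3$ the first three terms have a positive sum, and otherwise the last
term outweighs the third. So $\xi_-$ can be chosen independently of $r_H$. It is
here that the CS term is first needed.

Since $V$ is now homogeneous of degree four in $(b,\chi)$, we have
$U_\xi+\chi U_\chi=\frac83(b-V/r^3)<0$ for $x>1$. Thus we can take
$\xi_1=\max\{0,\xi_\infty\}$. By Lemma \ref{L3}, $z(r)$ lies in a fixed compact set
$K$ for $r\ge1$. Fix $r_1\ge2$ such that $U\ge3r^3$ on $[r_1,\infty)\times K$.

We need a scale invariant version of Lemma \ref{L1}. The set
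\[
\tilde\Sigma=\{(r,\xi,\eta):\ 0\le r\le r_1,\ \xi\ge\xi_--1,\ \tilde U\ge0\}
\]
is compact. The only critical point of $u(\xi,\eta)$ has $u=2$, so $\nabla u\neq0$
where $\tilde U=0$. Given $(\bar r,\bar z)$ with $r_H<\bar r\le r_1$,
$\bar z\in\cB$ and $U\ge0$, solve $r(\xi,\eta)'=-M\nabla u$ towards smaller $r$.
The path stays in $\cB$, since $|\eta|$ does not grow in this direction and
$u_\xi>0$ at $\xi=\xi_--1$. For a fixed large $M$ and a fixed small $u_0$, we find
as before that $\tilde U\ge\min\{u_0,\log(\bar r/r)\}$ and $r\kappa\le C$.
It follows that
\begin{equation}\label{reach}
H(\bar r)\ge\delta\bar r^2 .
\end{equation}
This comes from $H(r_H)=r_H^2$ if $\bar r\le2r_H$, and from the integral of $U$
over $[\bar r/2,\bar r]$ otherwise.

By Lemma \ref{L2}, a maximizer also obeys (\ref{reach}) at every $\bar r\le r_1$
where $U\ge0$. For any $r\in[r_H,r_1]$, let $\bar r\ge r$ be the first such
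radius. It exists because $U>0$ at $r_1$. On $[r,\bar r]$ we have
$(\log H)'\le-\kappa$. Since $H\le r^2+r^4$, this gives
\[
\delta\bar r^2\le H(\bar r)\le H(r)\le Cr^2,\qquad\int_r^{\bar r}\kappa\le C .
\]
Hence $f\ge\delta$ and $\bar r/r\le C$. The Cauchy-Schwarz inequality gives
$|\xi(r)-\xi(\bar r)|\le C$, and monotonicity of $\chi$ gives
$\eta(r)\le C\eta(\bar r)$. As the point at $\bar r$ lies in $\tilde\Sigma$, both
$\xi$ and $\eta$ are uniformly bounded on $[r_H,r_1]$. So $U_\chi=O(1)$ and
$U_\xi=O(r)$, and (\ref{mom}) bounds $\chi'$ and $r\xi'$.

All assumptions of Lemma \ref{L4} now hold. A subsequence converges to a solution
on $(0,\infty)$ with the asymptotics (\ref{far}). On $(0,r_1]$, the functions
$\xi,\eta,r\xi',\chi',f$ and $1/f$ are bounded, and (\ref{mom}) holds with $r_H=0$.

\emph{Step 2: the limit $r\to0$.}
Let a dot denote $D=r\,d/dr$, and put $y=\chi'=\dot\eta+\eta$. The equations
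become
\begin{equation}\label{auto}
\begin{gathered}
\dot f=\tilde U-2f-\frac f2\Big(\dot\xi^2+\frac{y^2}{x^2}\Big),\qquad
f\ddot\xi+\tilde U\dot\xi=-\frac{fy^2}{x^2}-u_\xi,\\
f\,D\Big(\frac y{x^2}\Big)+(\tilde U-f)\frac y{x^2}=-u_\eta .
\end{gathered}
\end{equation}
For $w=\eta/x\ge0$ they imply
\begin{equation}\label{w}
f\ddot w+\tilde U\dot w
=w\Big[f(1+\dot\xi)^2+\frac{fy^2}{x^2}-4r^2+2x^4h(w^2)\Big],
\end{equation}
where
\[
\begin{split}
h(s)&=1-s+\lambda^2(4s+3s^2+s^3)\\
&=\frac{(s-2)^2(s+7)}{28}+\Big(\lambda^2-\frac1{28}\Big)(4s+3s^2+s^3).
\end{split}
\]
For $\lambda^2>1/28$, the function $h$ has a positive minimum on $s\ge0$. The
right-hand side of (\ref{w}) is therefore at least $\delta w$ for small $r$.

Any bounded $C^2$ function $g$ of $\log r$ admits a sequence $r_n\to0$ along which
$g\to\limsup_{r\to0}g$, $\dot g\to0$ and $\limsup\ddot g\le0$. Applied to $w$, this
shows that $w\to0$, and so $\eta\to0$. By (\ref{mom}), also $y\to0$. The equation
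for $\xi$ now reads $f\ddot\xi+\tilde U\dot\xi=\frac83(x^4-x)+o(1)$, and the same
argument applied to $\pm\xi$ gives $\xi\to0$. Then (\ref{mom}) gives $\dot\xi\to0$,
and $H'=2r+o(r)$ gives $f\to1$.

\emph{Step 3: smoothness at the origin.}
Together with $\dot r=r$, the system (\ref{auto}) is autonomous, and our solution
tends to an equilibrium. The linearized equations are
\[
(D-2)(D+4)\xi=0,\qquad(D-1)(D+3)\eta=0,\qquad(D+2)(f-1)=0 .
\]
The equilibrium is hyperbolic. By the unstable manifold theorem, all deviations
from it are $O(r^\gamma)$, for any fixed $\gamma\in(1/2,1)$.

We improve this by variation of constants. The nonlinear terms are $O(r^{2\gamma})$,
so $\xi$, $\dot\xi$ and $f-1$ are $O(r^{2\gamma})$. The equation for $\eta$ is odd
in $(\eta,y)$, so its nonlinear terms are $O(r^{3\gamma})$. Hence
$\eta=Y_0r+O(r^{3\gamma})$ and $y=2Y_0r+O(r^{3\gamma})$ for some $Y_0$. The source
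in the equation for $\xi$ is $4\eta^2-y^2+O(r^{4\gamma})$. Its $r^2$ term, which
would produce a logarithm, cancels. Thus $\xi$, $\dot\xi$ and $f-1$ are $O(r^2)$.

Write $\xi=r^2X$, $\chi=r^2Y$ and $f=1+r^2Z$. Then $X,DX,Y,DY,Z$ are bounded, and
\[
\begin{gathered}
D(D+4)Y=r^2G_1,\qquad D(D+6)X=-(4Y+DY)\,DY+r^2G_2,\\
(D+4)Z=4-2Y^2-\tfrac12(2Y+DY)^2+r^2G_3,
\end{gathered}
\]
where the $G_i$ are smooth functions of these five quantities and of $r^2$. Such
Fuchsian systems are treated in the standard way \cite{RS}. For $n>0$, the inverse
of $D+n$ on bounded functions is
\[
(D+n)^{-1}g=\int_0^1\tau^{n-1}g(\tau r)\,d\tau .
\]
This shows first that $DY$ and $DX$ are $O(r^2)$, so that all five quantities are
continuous at $r=0$. If $g$ is a $C^k$ function of $r^2$, then so is
$(D+n)^{-1}g$, while $(D+n)^{-1}(r^2g)=r^2(D+n+2)^{-1}g$ is of class $C^{k+1}$.
Using the three equations in the order written, we find by induction that $X,Y,Z$
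are smooth functions of $r^2$.

By (\ref{EH}) and (\ref{first}), the same holds for $S>0$, $W$ and $a_0$. The
spatial metric is $e^{-\xi}$ times the flat metric of $\mathbb R^4$, plus smooth
multiples of $(r\,dr)^2$ and $(r^2\sigma_3)^2$. Since $r\,dr$ and $r^2\sigma_3$ are
smooth one-forms on $\mathbb R^4$, the fields (\ref{ansatz}) are smooth at the
origin.
\end{proof}

Part (i) extends to the gravitating case a property stated in \cite{BKNR} for the
probe limit. For these solitons (\ref{QJ}) gives $Q=2\pi\lambda c_m^2/\sqrt3$ and
$J=-\pi\lambda c_m^3/(3\sqrt3)$, in agreement with \cite{BKNR}. By part (ii), both
charges are unbounded within the family.

\subsection{Black holes}

With $V$ as in (\ref{U}), define
\begin{equation}\label{Astar}
A_*(q,p)=\frac{\pi^2}3\inf_{b>0,\ \chi\in\mathbb R}
\Big(\sqrt{4b^2+6V}-2b\Big).
\end{equation}
Since $\frac32r^3U=6r^6+4br^3-V$, the function $U(r,\cdot)$ is positive somewhere if
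and only if $2\pi^2r^3>A_*$.

\begin{theorem}\label{T2}
Let $c_m,q,p\in\mathbb R$, $v>0$ and $A_H=2\pi^2r_H^3>0$.

(i) For any $\lambda$, a non-extremal BH with these data exists if (\ref{A}) holds.

(ii) For $\lambda=1$, a non-extremal BH with these data exists if and only if
$A_H>A_*(q,p)$.
\end{theorem}

\begin{proof}
For (i) we keep $r_H$ fixed, and let $\epsilon\to0$ and $R\to\infty$. By Lemmas
\ref{L2} and \ref{L3}, all maximizers take values in one compact set $K$. Choose
$r_1>\max\{2,r_H\}$ with $U\ge3r^3$ on $[r_1,\infty)\times K$, and put $s=r-r_H$.

By Lemmas \ref{L1} and \ref{L2}, we have $H\ge\delta s^{3/2}$ at all radii in
$[r_H,r_1]$ where $U\ge0$, in particular at $r_1$. Since $H$ decreases where $U<0$,
the bound holds on the whole interval. There the first inequality in (\ref{mom})
gives $H|\chi'|\le Cs$, and so $H\chi'^2\le Cs^{1/2}$. Using the second one as
well, we obtain
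\begin{equation}\label{near}
H|z'|\le Cs,\qquad\kappa H\le Cs^{1/2},\qquad|z(r)-z(r_H)|\le Cs^{1/2}.
\end{equation}

We now show that the limiting horizon is not degenerate. By (\ref{EH}) and
(\ref{Ez}), the function $E=U+\kappa H$ obeys
\[
(SE)'=S\Big[U_r-\frac H2\Big(\xi'^2-\frac{\chi'^2}{b^2}\Big)\Big]\le CS .
\]
Also $E(r_H)=U_H$, where $U_H=U(r_H,z(r_H))$. Hence
$H'\le E\le\max\{U_H,0\}+Cs$, and
\[
\delta s^{3/2}\le H\le\epsilon+\max\{U_H,0\}\,s+Cs^2 .
\]
Evaluating this at one small fixed $s$, we see that $U_H$ has a uniform positive
lower bound for small $\epsilon$. By (\ref{near}), $H'\ge U_H-Cs^{1/2}$. Therefore
$H\ge\delta s$ and $|z'|\le C$ on $[r_H,r_1]$.

Lemma \ref{L4} applies, and a subsequence converges to a solution on
$(r_H,\infty)$ with the asymptotics (\ref{far}). At $r_H$, the limiting $z$ and $S>0$
are Lipschitz, $H$ vanishes and $U>0$. Moreover,
\[
\begin{gathered}
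SH=\int_{r_H}^rSU,\qquad \frac{SHr\chi'}{b^2}=-\int_{r_H}^rSU_\chi,\\
SHr\xi'=-\int_{r_H}^rS\Big(\frac{Hr\chi'^2}{b^2}+U_\xi\Big).
\end{gathered}
\]
The average $g\mapsto s^{-1}\int_{r_H}^rg$ preserves the class $C^k$ up to $r_H$.
If $z$ and $S$ are $C^k$, these three relations show in turn that the positive
function $H/s$, then $\chi'$, and then $\xi'$ are $C^k$. So $z$ and $S$ are
$C^{k+1}$. By induction and (\ref{first}), all functions are smooth up to $r_H$,
where $f$ has a simple zero. The metric and the field strength are then smooth at
the horizon in the usual ingoing coordinates, and $T_H>0$. This proves (i).

Necessity in (ii) follows from (\ref{necessary}). For sufficiency we show that
$A_H>A_*$ implies (\ref{A}). Regard $(\chi,b)$ as a point of the hyperbolic plane
with metric $(db^2+d\chi^2)/b^2$, and let $\mathcal V=V/b$.\footnote{For
$\lambda=1$ this is the BH effective potential \cite{FGK} of the four-dimensional
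model obtained by reducing the ungauged theory along the Hopf fibre \cite{CFM}.
Convexity along geodesics has been used before to prove uniqueness of
near-horizon geometries without a cosmological constant \cite{AKK}.}
In the orthonormal frame $(b\partial_b,b\partial_\chi)$, the Hessian of
$\mathcal V$ has the components
\[
\mathcal V_{11}=(b\partial_b)^2\mathcal V,\qquad
\mathcal V_{22}=(b^2\partial_\chi^2-b\partial_b)\mathcal V,\qquad
\mathcal V_{12}=b\partial_\chi(b\partial_b+1)\mathcal V .
\]
For $\lambda=1$ we have $\partial_\chi\cQ=2\chi$ and $\partial_\chi\cJ=3\cQ$, and
so
\[
\begin{gathered}
\mathcal V_{11}-\mathcal V=\frac{8(b^6+\cJ^2)}{b^3},\qquad
\mathcal V_{12}=\frac{12(\chi b^5-b\cQ\cJ)}{b^3},\\
\mathcal V_{22}-\mathcal V=\frac{2(b^3+3b\cQ)^2+2(3\chi b^2+\cJ)^2}{b^3}.
\end{gathered}
\]
For a unit vector $(n_1,n_2)$ these combine into a sum of squares,
\begin{equation}\label{sos}
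\begin{split}
\mathcal V_{ij}n_in_j-\mathcal V
={}&\frac2{b^3}\big[2b^3n_1+(3\chi b^2+\cJ)n_2\big]^2\\
&+\frac2{b^3}\big[2\cJ n_1-(b^3+3b\cQ)n_2\big]^2 .
\end{split}
\end{equation}
The Hessian of $1/b$ equals $1/b$ times the metric. At fixed $r$, the function
\[
\Psi=\mathcal V-\frac{6r^6}b=4r^3-\frac{3r^3U}{2b}
\]
therefore satisfies $d^2\Psi/d\ell^2\ge\Psi$ along every geodesic with arc length
$\ell$. At a critical zero of $U$ we have $\Psi=4r^3$ and $d\Psi=0$. Thus
$\Psi\ge4r^3\cosh\ell$ along all geodesics from that point. This means that
$U(r,\cdot)\le0$ everywhere, with equality at the critical zero, and so
$2\pi^2r^3=A_*$. Hence there is no critical zero with $2\pi^2r^3\ge A_H>A_*$.
\end{proof}

The last argument identifies $A_*$ with the area of any extremal horizon with Page
charges $(q,p)$, and makes it easy to evaluate in special cases. For $p=0$ and
$q\ne0$ there is a critical zero at $\chi=0$, $b=r$, where $q^2=r^4+2r^6$. This is
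the extremal Reissner-Nordstr\"om-AdS horizon.

As a second example, let $k>0$, $q=k+\frac12k^2$ and $p=-3k^2-2k^3$. Then
\[
\chi=\tfrac12k,\qquad b^2=k+\tfrac34k^2,\qquad r^3=kb
\]
is a critical zero, and $A_*=2\pi^2k^{3/2}\sqrt{1+3k/4}$. This is the horizon of
Gutowski and Reall \cite{GR}. For $k=7/11$ we get $A_*=7\pi^2\sqrt{455}/121$, which
is the area of the `frozen' supersymmetric horizon found in \cite{frozen}.

Finally, (\ref{Astar}) shows that $A_*=0$ exactly when $\inf V=0$. This means that
$\cQ$ and $\cJ$ have a common zero, i.e.\ $p^2+4q^3=0$. Along this curve there are
BHs of every area. By (\ref{QJ}), the curve contains the case $Q=J=0$ for any
$c_m$, as well as the charges $q=p=0$ of the solitons.

\section{Further remarks}

We have determined which values of the magnetic flux, squashing, charge, angular
momentum and area occur for the non-extremal BHs of \cite{BKNR,squashed}. When the
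answer is expressed through the Page charges, the boundary data drop out
completely. In particular, neither a strong magnetic field nor a large squashing
obstructs the existence of a soliton or of a BH in minimal gauged supergravity.

For $c_m=q=p=0$, the identity (\ref{mono}) forces $\chi=0$, and then $W=a_0=0$.
Theorems \ref{T1} and \ref{T2} thus also prove the existence of static vacuum
solitons, and of static vacuum BHs of any area, for every squashing of the boundary
sphere. Such solutions were studied numerically in \cite{MNT,squashed,CSWMK}.

\medskip

Several questions remain open. We have not proved that the solutions are unique or
stable, and we have not treated the extremal BHs with $A_H=A_*$. The value $1/28$ is
sufficient for our argument at the origin, but we do not claim that it is optimal.
The numerical results of \cite{EM} indicate that some restriction on $\lambda$ is
necessary. The identity (\ref{mono}) excludes nodes for solitons and for BHs with
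$q=p=0$, but it does not decide the conjecture of \cite{BKNR} for BHs with other
charges. It would also be interesting to extend the results to unequal angular
momenta, where the field equations are no longer ordinary differential equations.

\end{document}
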